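# Array-enhanced diffusion in the Brownian motion of strongly coupled Frenkel-Kontorova chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collective diffusion of a Frenkel-Kontorova ring is bounded rigorously at any temperature and friction, uniformly in the number of particles. Unless twice the winding number is an integer, strong coupling raises the diffusion coefficient to that of a free particle. The leading correction is obtained without expanding in the substrate potential. At half-integer winding number a long chain stays strictly between pinning and free diffusion however stiff it is, an effect that the known perturbative formula misses.

## I. Introduction

Chains of Brownian particles on a periodic substrate serve as models of ionic conductors, adsorbed layers, dislocations and Josephson arrays. The standard example is the Frenkel-Kontorova ring,

$$\ddot x_j+\gamma\dot x_j+d\sin x_j=K(x_{j+1}-2x_j+x_{j-1})+\xi_j(t),\qquad x_{j+N}=x_j+2\pi M, \tag{1}$$

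with independent white noises of strength $2\gamma T$ ($k_B=1$). The winding number $\delta=M/N$ matters only modulo 1 and up to sign. The collective diffusion coefficient and its reduced form are

$$D=\lim_{t\to\infty}\frac1{2Nt}\Big\langle\Big[\sum_j\big(x_j(t)-x_j(0)\big)\Big]^2\Big\rangle,\qquad \mathcal D=\frac{\gamma D}{T}. \tag{2}$$

The linear mobility is $D/T$, and $\mathcal D=1$ in the absence of a substrate.

Zheng, Hu and Hu [1] found numerically that, for an incommensurate chain, $D$ exceeds its uncoupled value above a threshold in $K$ and then saturates. At $K=1$ they found the fastest diffusion near the golden mean. Kink-gas phenomenology predicts mobility minima at rational $\delta$ at low temperature [2]. At high temperature there is a perturbative formula, quoted as Eq. (20) of [2], which in our units reads

$$\frac1{\mathcal D}\approx1+\frac{d^2}{2T^2}\left[\frac{\sinh(T/2K)}{\cosh(T/2K)-\cos2\pi\delta}\right]^2. \tag{3}$$

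Recent simulations are reported in [3]. The closest rigorous work that we know is Swinburne's two-sided bound [4]. It concerns the overdamped chain and leaves inertia open. At low temperature its lower bound contains a factor $e^{-2Nd/T}$, which makes it ineffective for long chains. For a single particle with inertia, Hairer and Pavliotis [5] proved $\mathcal D\le I_0(d/T)^{-2}$.

In this paper we prove the following for all $d,T,\gamma>0$. A condition such as $2\delta\notin\mathbb Z$ means that $\delta$ keeps a fixed distance from the excluded values. Positive constants $C,c$ may depend on this distance and on $d,T,\gamma$, but never on $N$ or $K$.

**(a)** For all $K>0$, $N$ and $M$,

$$\mathcal D\ge\frac{\gamma^2}{\gamma^2+d}\exp\Big[-\frac{16\pi\sqrt{Kd}+8d}{T}\Big]. \tag{4}$$

If $\delta\notin\mathbb Z$, then $\mathcal D\ge c$ for all $K$ and $N$.

**(b)** If $2\delta\notin\mathbb Z$ and $3\delta\notin\mathbb Z$, then for large $K$

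$$\mathcal D=1-\frac{d^2}{32K^2\sin^4\pi\delta}+O\big(K^{-9/4}+K^{-2}N^{-1}\big). \tag{5}$$

**(c)** If $2\delta\notin\mathbb Z$, then $0\le1-\mathcal D\le C_\epsilon K^{-2+\epsilon}$ for every $\epsilon>0$ and large $K$. At $\delta=1/3$, with $K$ large and $N\ge K$, one has $1-\mathcal D\ge(d^2/18+c)K^{-2}$, so (5) fails there.

**(d)** At $\delta=1/2$, one has $\mathcal D\to1$ if $N/K\to0$, but

$$\limsup_{K\to\infty}\ \limsup_{N\to\infty}\mathcal D\le\frac{1}{\overline{\psi^2}\;\overline{\psi^{-2}}}<1. \tag{6}$$

Here $\psi$ is the periodic ground state of $-\partial_\theta^2-(d/2T)^2\sin^2\theta$, and the bar averages over a period.

**(e)** At $\delta=0$, the double limit in (6) is zero.

The coefficient in (5) is the large-$K$ limit of that in (3), and (e) is expected from kink theory [6]. What is new is that the bounds are uniform in $N$, that (5) holds at every temperature and friction, and that the winding numbers at which it fails are identified exactly.

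Several tools are borrowed: variational bounds for hypoelliptic dynamics [5,7], Bochner's identity [8], the slowly varying shifts of Mermin-Wagner arguments [9], normal forms estimated in the Gibbs measure [10], and the transfer operator [11].

## II. Arbitrary coupling: absence of pinning

Put $a=2\pi\delta$ and $\eta_j=x_{j+1}-x_j-a$, so that $\sum_j\eta_j=0$. The potential energy is $U=\sum_j(K\eta_j^2/2-d\cos x_j)$. We identify $x$ with $x+2\pi\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. Then $\rho\propto e^{-U/T}$ is a probability density, and $\langle\cdot\rangle$ denotes the equilibrium average.

For vector and matrix fields let $\|v\|^2=\langle|v|^2\rangle/N$, where $|v|^2$ is the sum of the squared entries. We write $\operatorname{div}v=\rho^{-1}\nabla\cdot(\rho v)$, and $E(v)$ for the symmetric part of the Jacobian $\nabla v$.

*Variational bounds.* The generator of (1) is $\mathcal L=\mathcal A+\gamma(T\Delta_p-p\cdot\nabla_p)$, with $p=\dot x$ and $\mathcal A=p\cdot\nabla-\nabla U\cdot\nabla_p$. Since $\rho$ satisfies a Poincaré inequality and $U''$ is bounded, equilibrium is approached exponentially in $L^2$ at fixed $N$ [12]. Hence $-\mathcal L\Phi=p\cdot\mathbf 1$ has a square-integrable solution, and the Green-Kubo formula gives

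$$ND=\langle\Phi\,p\cdot\mathbf 1\rangle=\gamma T\langle|\nabla_p\Phi|^2\rangle. \tag{7}$$

Pairing the equation for $\Phi$ with a function $f(x)$ gives $\langle\Phi\,p\cdot\nabla f\rangle=0$. Therefore $ND=T\langle\nabla_p\Phi\cdot(\mathbf 1+\nabla f)\rangle$. As in [5], the Cauchy-Schwarz inequality and (7) yield

$$\mathcal D\le\|\mathbf 1+\nabla f\|^2. \tag{8}$$

Call a square-integrable field $b(x)$ a *sliding field* if $\operatorname{div}b=0$ and $\langle b\cdot\mathbf 1\rangle=N$. For such a field, $\mathcal A(p\cdot b)=\sum_{jk}(p_jp_k-T\delta_{jk})E_{jk}(b)$. Pairing the equation for $\Phi$ with $p\cdot b$ and integrating by parts in $p$ gives $N=\langle\nabla_p\Phi\cdot(\gamma b+E(b)p)\rangle$. By Cauchy-Schwarz,

$$\frac1{\mathcal D}\le\|b\|^2+\frac T{\gamma^2}\|E(b)\|^2,\qquad\text{where }\|b\|^2=1+\|b-\mathbf 1\|^2. \tag{9}$$

To avoid differentiating $b$ we use Bochner's identity, which follows from two integrations by parts:

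$$\langle(\operatorname{div}z)^2\rangle=\langle\operatorname{tr}[(\nabla z)^2]\rangle+\langle z\cdot U''z\rangle/T. \tag{10}$$

Let $v$ be a smooth field that, with its derivatives, grows at most polynomially. Let $z$ be the orthogonal projection of $b-v$ onto the fields $t\mathbf 1+\nabla f$, $t\in\mathbb R$. Then $v+z$ is a sliding field, $\|z\|\le\|b-v\|$, and $\nabla z$ is symmetric. Since $U''\ge-d$, Eq. (10) gives

$$\|\nabla z\|^2\le\langle(\operatorname{div}v)^2\rangle/N+(d/T)\|z\|^2.$$

This step is legitimate because smooth compactly supported functions form a core for $\operatorname{div}\nabla$ [8]. Applying (9) to $v+z$, first with $v=0$ and then in general, we obtain

$$1/\mathcal D\le(1+d/\gamma^2)\|b\|^2, \tag{11}$$

$$\frac1{\mathcal D}-1\le\big(\|v-\mathbf 1\|+\|b-v\|\big)^2+\frac{2T}{\gamma^2}\Big[\|E(v)\|^2+\frac{\langle(\operatorname{div}v)^2\rangle}N+\frac dT\|b-v\|^2\Big]. \tag{12}$$

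*Sliding by a kink.* We construct sliding fields by carrying a kink of width $L\le N$ once around the ring. Start from $\phi(0)=0$. For $k<s<k+1$, let the $L$ components $\phi_{k+1},\dots,\phi_{k+L}$ (indices modulo $N$) grow at rate $2\pi/L$ while the others rest. Then $\phi(N)=2\pi\mathbf 1$.

The increments $\phi_j'=\phi_{j+1}-\phi_j$ are

$$\phi'_j(s)=\frac{2\pi}L\Big(\int_0^L-\int_s^{s+L}\Big)1_{\{\lfloor t\rfloor\equiv j\}}\,dt.$$

Consequently

$$|\phi_j'|\le\frac{2\pi}L,\qquad\sum_j|\phi_j'|\le4\pi,\qquad|\phi'|^2\le\frac{8\pi^2}L,\qquad\phi'=0\ \text{ if }L=N. \tag{13}$$

At most $2L$ components of $\phi(s)$ lie outside $2\pi\mathbb Z$. The shift is also *localized*, by which we mean that $\phi_j\in2\pi\mathbb Z$ and $\phi'_j=0$ outside a set $J$ made of two arcs of at most $L+1$ sites.

For an integer $\nu\ne0$ define

$$R_\nu(s)=\frac{\rho(x-\nu\phi(s))}{\rho(x)},\qquad b^{(\nu)}=\frac1{2\pi}\int_0^NR_\nu(s)\,\frac{d\phi}{ds}\,ds. \tag{14}$$

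Then $\nabla\cdot(\rho b^{(\nu)})=[\rho(x)-\rho(x-2\pi\nu\mathbf 1)]/2\pi\nu=0$. Since $\langle R_\nu\rangle=1$, this is a sliding field. Each of its components is a weighted average of $R_\nu(s)$ over $s$.

The quantity $T\ln(R_1^2/R_2)$ is the second difference of $U$ along $\phi$, so it is at most $K|\phi'|^2+8dL$. Using $\langle R_2\rangle=1$ we get

$$\|b^{(1)}\|^2\le\sup_s\exp[(K|\phi'|^2+8dL)/T].$$

With $L=\min(N,\lceil\pi\sqrt{K/d}\rceil)$, Eqs. (11) and (13) prove (4).

## III. Strong coupling: saturation of the diffusion

For large $K$ we first remove most of the substrate by a change of variables, and then use a kink wider than $K$.

*Change of variables.* Suppose that $m\delta\notin\mathbb Z$ for $1\le m\le n$. From now on $\eta_j=y_{j+1}-y_j-a$ refers to the new variables $y$. We set $\zeta_j=\eta_j-\eta_{j-1}$ and $\partial=\sum_j\partial/\partial y_j$.

A *local function of degree $q$* is a real function

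$$f=\sum_{|m|\le q}e^{imy_0}F_m(\eta),$$

where each $F_m$ depends on finitely many bonds and is bounded with all its derivatives. Its translate to site $j$ is written $f_j$. Degrees add under multiplication and do not increase under translation or differentiation.

We put $x=\Psi(y)=y+G(y)$, where $G_j=\sum_{q=1}^nK^{-q}g_j^{(q)}$ and $g^{(q)}$ is local of degree $q$. For large $K$ this is a diffeomorphism, and $\Psi'=1+O(1/K)$ in operator norm. The density of $y$ is translation invariant and proportional to $e^{-A/T}$, with

$$A=\sum_j\Big[\frac K2\eta_j^2-K\zeta_jG_j+\frac K2(G_{j+1}-G_j)^2-d\cos(y_j+G_j)\Big]-T\operatorname{tr}\ln(1+\nabla G).$$

The coefficient of $K^{1-q}$ in $A$ is $\sum_j(f^{(q)}_j-\zeta_jg^{(q)}_j)$. Here $f^{(q)}$ is local of degree $q$ and depends only on $g^{(1)},\dots,g^{(q-1)}$, and $f^{(1)}=-d\cos y_0$. For the finitely many $N$ at which these terms of the trace wrap around the ring, the construction is made separately for each $N$.

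Consider a term $e^{imy_0}F(\eta)$ of $f^{(q)}$ with $m\ne0$. For a small fixed $\eta_*>0$, choose a smooth compactly supported $\omega$ such that

$$\omega(t)=\frac{F(t,\dots,t)}{e^{im(a+t)}-1}\qquad\text{for }|t|\le\eta_*. \tag{15}$$

Adding $e^{imy_0}\omega(\eta_0)-e^{imy_1}\omega(\eta_1)$ does not change the sum over translates. It replaces $F$ by $F+\omega(\eta_0)-e^{im(a+\eta_0)}\omega(\eta_1)$, which vanishes when all the bonds are equal and at most $\eta_*$ in modulus. By the fundamental theorem of calculus, the new function equals $\sum_k\zeta_kH_k(\eta)$ on the cube $|\eta_k|\le\eta_*$, with $H_k$ smooth and compactly supported.

We include $\sum_k(e^{imy_0}H_k)_{-k}$ in $g^{(q)}$, which cancels the term on that cube. Doing this for $q=1,\dots,n$ gives

$$A=\frac K2\sum_j\eta_j^2+w,\qquad w=\sum_j\big[K^{-1}h_j(\eta)+B_j+K^{-n}r_j\big]. \tag{16}$$

The three terms have the following properties, uniformly in $K$ and $N$.

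- The function $h$ is local and collects the terms with $m=0$.
- The function $B$ is local and vanishes when all its bonds obey $|\eta_k|\le\eta_*$. Thus $|B|\le C\sum\eta_k^2$, summed over those bonds.
- The Taylor remainder $r$ is a sum over $l\ge1$ of terms of range $O(l)$ that are $O(2^{-l})$ together with their first two derivatives. The infinite tail comes from the logarithm.

Differentiating the identity $-d\sum\cos y_j=\sum\zeta_jg_j^{(1)}$ at $\eta=0$ gives $d\sin y_0=-4\sin^2(\pi\delta)\,g_0^{(1)}$ there. Hence

$$G_j=-\kappa\sin y_j+O(K^{-1}|\eta|+K^{-2}),\qquad\kappa=\frac d{4K\sin^2\pi\delta}, \tag{17}$$

where $|\eta|$ involves only bonds near $j$. The expansion remains valid after applying $\partial$.

*Fluctuations of the bonds.* Let $\min(K,N)\le L\le N$, and let $Q$ be the sum of $\eta_j^2$ over an arc $I$ of $L$ bonds. We claim that, for fixed $\lambda>0$, large $K$ and any vector $u$ supported on $I$,

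$$\Gamma(\lambda):=\langle e^{\lambda Q}\rangle\le e^{C(1+L/K)},\qquad\langle e^{K\eta\cdot u/2T}\rangle\le e^{C(1+L/K+K|u|^2)}. \tag{18}$$

For a localized shift $\phi$, Eq. (16) gives

$$|w(y-\phi)-w(y)|\le C(L/K+Q_J+|\phi'|^2), \tag{19}$$

where $Q_J$ sums $\eta_j^2$ over a fixed neighborhood of $J$. This neighborhood is covered by boundedly many translates of $I$. We now use the exact identity

$$\Big\langle\exp\frac{K\eta\cdot\phi'-K|\phi'|^2/2-w(y-\phi)+w(y)}T\Big\rangle=1.$$

By the Cauchy-Schwarz and Hölder inequalities, there is a constant $\lambda_0$ such that

$$\langle e^{K\eta\cdot\phi'/2T}\rangle\le e^{C(K|\phi'|^2+L/K)}\,\Gamma(\lambda_0)^{1/2}. \tag{20}$$

Suppose first that $\sum u_j\in2\pi\mathbb Z$. For each translate $\tau^ku$, the vector $u-\tau^ku$ is the increment of a localized shift. Since $\sum\eta_j=0$, the average of $\eta\cdot(u-\tau^ku)$ over $k$ is $\eta\cdot u$. Jensen's inequality and (20) then give

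$$\langle e^{K\eta\cdot u/2T}\rangle\le e^{C(1+L/K+K|u|^2)}\,\Gamma(\lambda_0)^{1/2}. \tag{21}$$

This extends to every $u$ supported on $I$. If $L=N$, subtract the mean of $u$. Otherwise $L\ge K$, and $u$ is a convex combination of two vectors $u+t1_I/L$ with $|t|\le2\pi$ and sums in $2\pi\mathbb Z$.

Now average (21) over independent centered Gaussians $u_j$ of variance $8\lambda T^2/K^2$. The result is $\Gamma(\lambda)\le e^{C(1+L/K)}\Gamma(\lambda_0)^{1/2}$. For large $K$, $\Gamma(\lambda_0)$ is finite because $w$ is bounded at fixed $N$. Taking $\lambda=\lambda_0$ therefore bounds $\Gamma(\lambda_0)$, and (18) follows.

With $L=\min(N,\lceil K\rceil)$, Eq. (18) shows that $\eta\cdot u$ is sub-Gaussian with variance $O(|u|^2/K)$. In particular $\operatorname{Prob}(|\eta_j|>t)\le Ce^{-cKt^2}$. Since $\langle e^{imy_1}\rangle=\langle e^{imy_0}\rangle$, it follows that

$$\langle e^{imy_0}F(\eta)\rangle=O(K^{-1/2})\qquad\text{for local }F\text{ and }m\delta\notin\mathbb Z. \tag{22}$$

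We can now finish the proof of (a). If $\tilde b$ is a sliding field for the density of $y$, then $b=\Psi'\tilde b$ is one for $\rho$. Indeed the divergence does not depend on the coordinates, and $\langle b\cdot\mathbf 1\rangle=N+\langle\tilde b\cdot\nabla\sum G_j\rangle=N$.

Take $n=1$ and $L=\min(N,\lceil K\rceil)$, and let $\tilde b=b^{(1)}$ be built from the density of $y$. Equations (18)–(20) give $\langle R_1^2\rangle\le C$, so (11) gives $\mathcal D\ge c$ for large $K$. Bounded $K$ is covered by (4).

*A nearly uniform sliding field.* Fix $0<\epsilon\le1/2$ and an integer $k\ge2n/\epsilon$. In the variables $y$, take

$$L=\min(N,\lceil K^{1+\epsilon}\rceil),\qquad\tilde b=\sum_{\nu=1}^k(-1)^{\nu+1}\binom k\nu b^{(\nu)}.$$

The coefficients sum to one, so $\tilde b$ is a sliding field. The alternating signs cancel the elastic cost of the kink to high order. We claim that

$$\|\tilde b-\mathbf 1\|\le CLK^{-n}\qquad\text{provided }LK^{-n}\le1. \tag{23}$$

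It suffices to bound in $L^2$, uniformly in $s$, the $k$th difference of $R_\nu(s)$ at $\nu=0$. Put $X=K\eta\cdot\phi'/T$ and write $\ln R_\nu=\Lambda(\nu)-e_\nu$, where

$$\Lambda(\nu)=\nu X-\frac{\nu^2K|\phi'|^2}{2T}-\frac1{KT}\sum_j\big[h_j(\eta-\nu\phi')-h_j(\eta)\big]$$

and $e_\nu$ comes from $B$ and $r$. By (13), for real $0\le\nu\le k$,

$$|\Lambda'|\le|X|+CK^{-\epsilon},\qquad|\Lambda^{(m)}|\le CK^{-m\epsilon/2}\quad(2\le m\le k). \tag{24}$$

Let $\mathcal G$ be the event that every bond in $Q_J$ satisfies $|\eta_j|\le\eta_*/2$. Its complement has probability at most $e^{-cK}$. By (18)–(20), every exponential moment used below is at most $e^{CK^\epsilon}$. Hölder's inequality then shows that the complement contributes only $O(e^{-cK})$.

Set $\nu_0=\lceil K^{\epsilon/2}\rceil$. On $\mathcal G$, for integers $|\nu|\le\nu_0$, the terms $B_j$ do not change, so $|e_\nu|\le CLK^{-n}$. Hence $e^{\pm\nu_0X}\le CR_{\pm\nu_0}$ on $\mathcal G$. Since $\langle R_{\pm\nu_0}\rangle=1$, we obtain $\langle e^{\nu_0|X|}\rangle\le C$.

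By (24), the $k$th difference of $e^{\Lambda}$ is at most $C(|X|+K^{-\epsilon/2})^ke^{k|X|}$. Its $L^2$ norm is therefore $O(K^{-k\epsilon/2})=O(K^{-n})$. The remaining terms $e^{\Lambda(\nu)}(e^{-e_\nu}-1)$ have norm $O(LK^{-n})$. This proves (23).

Now put $b=\Psi'\tilde b$ and $v=\Psi'\mathbf 1=\mathbf 1+\partial G$. Then $\operatorname{div}v=-\partial A/T$, and integration by parts gives $\langle(\partial A)^2\rangle=T\langle\partial^2A\rangle$. Only $B$ and $r$ contribute to $\partial^2A$. Thus

$$\|b-v\|\le CLK^{-n},\qquad\frac{\langle(\operatorname{div}v)^2\rangle}N\le CK^{-n},\qquad\|v-\mathbf 1\|+\|E(v)\|\le\frac CK. \tag{25}$$

Inserting this into (12) with $n=2$ gives $1-\mathcal D\le CK^{-2+2\epsilon}$. Since $\mathcal D\le1$ by (8), this is the first part of (c). With $n=1$ and $N\le K$ it gives $1-\mathcal D\le C(N^2/K^2+1/K)$, the first part of (d).

*The leading correction.* Take $n=3$ and $\epsilon=1/2$. Equations (17), (22) and (25) give

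$$\|b-v\|+\|v-\mathbf 1+\kappa\cos x\|\le CK^{-3/2},\qquad\langle\cos^2x_0\rangle=\tfrac12+O(K^{-1/2}), \tag{26}$$

where $\cos x$ is the vector with components $\cos x_j$. Since $\langle b\cdot\nabla\sum\sin x_j\rangle=0$, we find $\langle\cos x_0\rangle=\kappa/2+O(K^{-3/2})$. The choice $f=-\kappa\sum\sin x_j$ in (8) then yields

$$\mathcal D\le1-\kappa^2/2+O(K^{-5/2}). \tag{27}$$

For the reverse inequality we must remove the inertial term $\|E(v)\|^2$ in (12), which is also of order $K^{-2}$. Put $e_{jk}=e^{i(x_j+x_k)/2}$. Because $g^{(1)}$ contains only the harmonics $\pm1$,

$$E_{jk}(v)=K^{-1}\operatorname{Re}(c_{k-j}e_{jk})$$

up to an error of norm $O(K^{-3/2})$, where the sequence $c_m$ is even and finitely supported.

Let $s_m$ be a bounded odd sequence supported in $|m|\le\ell\le N/4$. Define the antisymmetric matrix $S$ and the field $u$ by

$$S_{jk}=TK^{-2}\operatorname{Re}(s_{k-j}e_{jk}),\qquad u_j=\rho^{-1}\sum_k\frac{\partial(\rho S_{jk})}{\partial x_k}.$$

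Then $\operatorname{div}u=0$ and $\langle u\rangle=0$. We may therefore add $u$ to both $b$ and $v$ without changing $b-v$ or $\operatorname{div}v$. Explicitly,

$$u_j=\frac KT\sum_kS_{jk}(x_{k+1}-2x_k+x_{k-1})+O(\ell K^{-2}),$$

so $\|u\|\le C\ell K^{-3/2}$. Up to an error of norm $O(\ell K^{-3/2})$, and with $m=k-j$,

$$\frac{\partial u_j}{\partial x_k}=K^{-1}\operatorname{Re}\big[(e^{ia/2}s_{m+1}-2s_m+e^{-ia/2}s_{m-1})e_{jk}\big].$$

Symmetrizing replaces the expression in parentheses by $i\sin(a/2)(s_{m+1}-s_{m-1})$.

The recursion $i\sin(a/2)(s^0_{m+1}-s^0_{m-1})=-c_m$ has a bounded odd solution. Take $s_m=s_m^0(1-|m|/\ell)_+$. The residual of the recursion is then $O(1/\ell)$ on $O(\ell)$ diagonals, and so

$$\|E(v+u)\|^2\le C(K^{-2}\ell^{-1}+\ell^2K^{-3}).$$

Choose $\ell=\lfloor\min(K^{1/4},N/4)\rfloor$. For the bounded values of $N$ at which this is smaller than the range of $c_m$, take $u=0$ instead. Equations (12), (25) and (26) give

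$$1/\mathcal D-1\le\kappa^2/2+O(K^{-9/4}+K^{-2}N^{-1}).$$

Together with (27), this proves (b).

The saturation level seen in [1] is therefore exactly $T/\gamma$ whenever $2\delta\notin\mathbb Z$. It exceeds the uncoupled value by at least the factor $I_0(d/T)^2$, which is more than 127 for the parameters $d=1$, $T=1/4$ used there. Enhancement holds above a threshold in $K$ that does not depend on $N$. Equation (5) also shows that the golden mean is not optimal at strong coupling: any fixed $\delta$ strictly between $(3-\sqrt5)/2$ and $1/2$ diffuses faster once $K$ and $N$ are large.

## IV. Commensurability effects: suppression of the diffusion

*Half-integer winding number.* Put $x_j=\pi j+\theta_j$, $V=(d/T)\cos\theta$ and $P=\exp(T\partial_\theta^2/2K)$. For a smooth $\pi$-periodic function $F$, give each even site the extra weight $e^{tTF/K}$. Up to a factor independent of $t$, the partition function is

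$$Z(t)=\int_0^{2\pi}\mathcal T^{N/2}(\theta,\theta)\,d\theta,\qquad\mathcal T=e^{V/2+tTF/2K}\,Pe^{-V}P\,e^{V/2+tTF/2K}.$$

Bloch decomposition gives $Z=\int_0^1\operatorname{Tr}\mathcal T_k^{N/2}\,dk$. The operators $\mathcal T_k$ are positive semidefinite, have bounded traces and are norm continuous in $k$. Also $\|\mathcal T_k\|\le\|\mathcal T_0\|$ in operator norm, because the kernel of $\mathcal T$ is positive. Hence $(2/N)\ln Z\to\ln\|\mathcal T_0\|$ as $N\to\infty$.

On any fixed smooth periodic function, $\mathcal T_0$ acts as

$$1+\frac T{2K}\big[(\partial_\theta-V'/2)^2+(\partial_\theta+V'/2)^2+2tF\big]+O(K^{-2}).$$

This equals $1+(T/K)\mathcal H_t+O(K^{-2})$, with $\mathcal H_t=\partial_\theta^2+V'^2/4+tF$. Let $\lambda(t)$ be the top eigenvalue of $\mathcal H_t$ and $\psi_t>0$ its eigenfunction, so that $\psi_0=\psi$. The Perron eigenvalue $\|\mathcal T_0\|$ lies between the minimum and the maximum of $\mathcal T_0\psi_t/\psi_t$. It therefore equals $1+T\lambda(t)/K+O(K^{-2})$.

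Jensen's inequality gives $tT\langle F(x_0)\rangle/K\le(2/N)\ln[Z(t)/Z(0)]$. Let $N\to\infty$, then $K\to\infty$, and then $t\downarrow0$. We obtain

$$\limsup_{K}\limsup_N\langle F(x_0)\rangle\le\lambda'(0)=\overline{F\psi^2}\big/\overline{\psi^2}.$$

In (8) choose $f$ with $1+\partial f/\partial x_j=\psi^{-2}(x_j)/\overline{\psi^{-2}}$, and let $F$ be the square of this function. This gives the first inequality in (6). The second is the Cauchy-Schwarz inequality, which is strict because $\psi$ is not constant. This completes (d).

For small $d/T$ the bound in (6) is $1-d^4/(512T^4)+\cdots$. It starts at fourth order in $d$, beyond the reach of (3).

*Integer winding number.* The same Bloch argument applies to $e^{V/2}Pe^{V/2}$. Comparing with the chain at $d=0$ by Jensen's inequality gives

$$(d/T)\liminf_{N}\langle\cos x_0\rangle\ge\ln\|e^{V/2}Pe^{V/2}\|.$$

As $K\to\infty$, $P$ tends strongly to the identity, so the right side tends to $d/T$. With $f=-\sum\sin x_j$, Eq. (8) gives $\mathcal D\le2\langle1-\cos x_0\rangle$. This proves (e).

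*Winding number one third.* We run the construction of Sec. III with $n=4$. For $m=\pm3$ the denominator in (15) has a simple zero at $t=0$, so we apply that step to $F-F(0)$. This leaves in (16) an additional term $\sum_jW(y_j)$, where $W$ is a pure third harmonic.

At $\eta=0$ and order $K^{-2}$, the terms of $A$ containing $g^{(2)}$ cancel by the equation for $g^{(1)}$, and the logarithm has degree at most two. The third harmonic thus comes from $(d/2)(g^{(1)})^2\cos y$ with $g^{(1)}=-(d/3)\sin y$. Therefore

$$W(y)=-\frac{d^3}{72K^2}\cos3y+O(K^{-3}).$$

Since $W$ can be absorbed into a remainder of order $K^{-2}$, Eqs. (18)–(23) hold with $n=2$. In particular $\langle\cos6y_0\rangle\to0$, because $\langle\tilde b\cdot\nabla\sum\sin6y_j\rangle=0$.

Let $N\ge K$ and $\ell=\lceil\alpha K\rceil$ with $0<\alpha<1/2$, and put $u_j=\ell^{-1}\sum_{k=1}^\ell\cos3y_{j+k}$. By (18),

$$\langle u_0\cos3y_0\rangle\ge\tfrac12-C\sqrt\alpha-o(1).$$

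Fixing $\alpha$ small, we obtain $\langle u\cdot\nabla\partial A\rangle\ge cNK^{-2}$. Identity (10), with $A$ in place of $U$, gives

$$\langle(\operatorname{div}u)^2\rangle\le CN(\ell^{-1}+K\ell^{-2}+K^{-2})\le CN/K.$$

Since $\langle u\cdot\nabla\partial A\rangle=-\langle\partial A\,\operatorname{div}u\rangle$, Cauchy-Schwarz yields

$$cNK^{-3}\le\langle(\partial A)^2\rangle=T\langle\partial^2A\rangle\le CN\big(K^{-2}|\langle e^{3iy_0}\rangle|+K^{-4}\big).$$

Thus $|\langle e^{3iy_0}\rangle|\ge c/K$. By (17) and (22), $\langle e^{3ix_0}\rangle=\langle e^{3iy_0}\rangle+O(K^{-3/2})$. The left side is real by the symmetry $x_j\to-x_{-j}$, so $|\langle\cos3x_0\rangle|\ge c/K$.

For the first harmonic, the definition of $g^{(1)}$ gives $-d\langle\cos y_0\rangle=\langle\zeta_0g_0^{(1)}\rangle+O(e^{-cK})$. Integration by parts and (22) give

$$K\langle\zeta_0g_0^{(1)}\rangle=\langle g_0^{(1)}\partial_{y_0}w-T\partial_{y_0}g_0^{(1)}\rangle=O(K^{-1/2}).$$

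Hence $\langle\cos x_0\rangle=\kappa/2+O(K^{-3/2})$ by (17). Optimizing (8) over $f=\sum_j(t_1\sin x_j+t_3\sin3x_j)$ now gives

$$1-\mathcal D\ge(2-o(1))\big(\langle\cos x_0\rangle^2+\langle\cos3x_0\rangle^2\big)\ge\kappa^2/2+cK^{-2}.$$

Here $\kappa^2/2=d^2/(18K^2)$, which completes (c).

In conclusion, the reduced diffusion coefficient of an infinitely long chain behaves in one of three ways as $K\to\infty$, at every temperature and friction. It tends to zero at integer winding number, stays bounded away from both zero and one at half-integer winding number, and tends to one otherwise. We have not determined the limit at $\delta=1/2$ or the exact correction at $\delta=1/3$. The weak-coupling minimum and the nonlinear response reported in [1] are not addressed by these estimates.
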